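\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\s}{\mathsf s}
\newcommand{\D}{\mathsf D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title{Zero-Sums of Bounded Length in Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with Davenport constant $D$, and let $\s_{\leq \ell}(G)$ be the least length forcing a nontrivial zero-sum subsequence with at most $\ell$ terms. In rank two, $\s_{\leq D-j}(G)=D+j$, and the extremal sequences are known. We treat the opposite situation, where the exponent is fixed and the rank is large. For every abelian $p$-group with no direct summand of order $2$, we show that $\s_{\leq D-j}(G)-D$ is at least of order $j/\log^3(D/j)$ and at most of order $1+j\log\log(16j)/\log(D/j)$. We also show that the largest $j$ with $\s_{\leq D-j}(G)=D+1$ has order exactly $\log D$. It follows that $\s_{\leq \ell}(G)\sim D$ if and only if $\ell\sim D$. Thus the Plotkin bound, which places this transition at $\ell=D/2$ for elementary $2$-groups, has no analog modulo any larger prime power. The upper bounds hold for all finite abelian groups and rest on sunflowers. The lower bounds come from sequences that behave as fault-tolerant circuits.
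\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Notation}
Intervals $[x,y]$ consist of integers, and $\log$ is the natural logarithm. Let
$$G=C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\mbox{ with }\quad 1<n_1\mid\ldots\mid n_r$$
be a finite abelian group. Its rank is $r$, its exponent is $\exp(G)=n_r$, and we set $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$.

A sequence $S=g_1\bdot\ldots\bdot g_N$ over $G$ is a finite unordered list of elements of $G$, with repetition allowed. Its length is $|S|=N$, its sum is $\sigma(S)$, and $g^{[k]}$ stands for $k$ copies of $g$. Subsequences will be specified by their index sets $I\subseteq[1,N]$, and $\sigma(I)=\sum_{i\in I}g_i$. A subsequence is \textbf{zero-sum} if its sum is $0$, and nontrivial if it is nonempty.

The \textbf{Davenport constant} $\D(G)$ is the least $N$ such that all sequences of length $N$ over $G$ have a nontrivial zero-sum subsequence. If we also require this subsequence to have at most $\ell$ terms, the resulting constant is denoted $\s_{\leq\ell}(G)$. It is finite when $\ell\geq\exp(G)$. Writing $D=\D(G)$, we put
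$$\delta_G(j)=\s_{\leq D-j}(G)-D\quad\mbox{ for }j\in[1,D-\exp(G)].$$
This is the number of additional terms needed to shorten the guaranteed zero-sum by $j$. It is nondecreasing in $j$. A minimal zero-sum sequence of length $D$ shows that $\delta_G(j)\geq 1$.

\subsection*{Background}
The invariant $\s_{\leq\ell}(G)$ is due to Delorme, Ordaz and Quiroz \cite{DOQ}. As $\ell$ decreases from $\D(G)$ to $\exp(G)$, it passes from the Davenport constant to the constant $\eta(G)$. For groups of rank two it is now completely understood. Wang and Zhao \cite{WZ} proved that $\delta_G(j)=j$. The inverse problem was begun in \cite{GWZ}, reduced to the groups $C_p\oplus C_p$ by Grynkiewicz and Liu \cite{GL1} \cite{GL2}, and finished by Ebert and Grynkiewicz \cite{EG}. For $G=C_n\oplus C_n$ and $j\in[2,n-2]$, the only extremal sequence, up to the choice of a basis, is $e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[j]}$.

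Beyond rank two, even the size of $\delta_G(j)$ is largely unknown. Work has concentrated on the inequality $\delta_G(j)\leq j$, which is known for various $p$-groups and values of $j$ \cite{RT} \cite{Zhao}, and on the smallest values of $j$. For instance, $\delta_G(1)=1$ for all noncyclic groups, and $\delta_G(2)=1$ for $G=C_p^r$ with $3\leq r<p$. A list of such results may be found in \cite[Section 1]{Zhao}. Random sequences give good lower bounds when $\ell$ is small compared with $D$; see \cite{BGH} for the case of a prescribed length. For $\ell$ close to $D$, the natural analog over $C_n^r$ of the rank two example is
$$e_1^{[n-1]}\bdot\ldots\bdot e_r^{[n-1]}\bdot(e_1+\ldots+e_r)^{[k]}\quad\mbox{ with }k\leq n-1.$$
It yields $\delta_G(j)\geq 2$ only when $j\geq r$, and it never yields more than $n-1$.

The one family of large rank for which the range near $D$ is understood is that of elementary $2$-groups. There the zero-sum subsequences form a binary linear code \cite{CZ} \cite{FS}. One has $\delta_G(j)=1$ until $j$ is about $D/3$ (see \cite[Section 1]{Zhao}), and the Plotkin bound \cite{Plotkin} shows that $\delta_G(j)$ is bounded in terms of $\epsilon$ for $j\leq(\frac12-\epsilon)D$.

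We show that larger exponents behave quite differently. Our main result determines $\delta_G(j)$ up to logarithmic factors for all $p$-groups of fixed exponent without a direct summand $C_2$. This covers every $p$-group of odd order, as well as $C_n^r$ for every prime power $n\geq 3$.

\begin{theorem}\label{thm-main}
For each prime power $n\geq 3$, there are constants $c,C>0$ with the following property. Let $G$ be a finite abelian group of exponent $n$ having no direct summand of order $2$, let $D=\D(G)$, and let $j$ be an integer with $1\leq j\leq D/(100n^4)$. Then
$$\frac{c\,j}{\log^3(D/j)}\;\leq\;\s_{\leq D-j}(G)-D\;\leq\;\min\left\{2j,\ 1+\frac{C\,j\log\log(16j)}{\log(D/j)}\right\}.$$
\end{theorem}

For the first increase of $\delta_G$, the two bounds can be made to agree.

\begin{theorem}\label{thm-threshold}
For each prime power $n\geq 3$, there are constants $c,C>0$ with the following property. Let $G$ be as in Theorem \ref{thm-main}, with $D=\D(G)$ sufficiently large in terms of $n$. Then
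\begin{itemize}
\item[1.] $\s_{\leq D-j}(G)=D+1$ for $1\leq j\leq c\log D$, and
\item[2.] $\s_{\leq D-j}(G)\geq D+2$ for $C\log D\leq j\leq D-n$.
\end{itemize}
\end{theorem}

The upper bounds in Theorem \ref{thm-main}, and Theorem \ref{thm-threshold}.1, hold for every finite abelian group (Proposition \ref{prop-upper}). The constructions work for every group with $n_1\geq 3$, with lengths measured against $\D^*(G)$ (Proposition \ref{prop-lower}). We restrict to $p$-groups only in order to know that $\D(G)=\D^*(G)$.

The first corollary says that, in contrast with binary codes, a sequence can exceed the Davenport constant by a constant factor while each of its nontrivial zero-sum subsequences has length at least $0.99D$.

\begin{corollary}\label{cor-plotkin}
Fix a prime power $n\geq 3$, and let $G$ range over the groups of Theorem \ref{thm-main} with $D=\D(G)\rightarrow\infty$.
\begin{itemize}
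\item[1.] For each $\lambda\in(0,1)$, there is an $\epsilon>0$ such that $\s_{\leq\lfloor\lambda D\rfloor}(G)\geq(1+\epsilon)D$ for all large $D$.
\item[2.] For $\ell=\ell(G)\in[n,D]$, we have $\s_{\leq\ell}(G)\sim D$ if and only if $\ell\sim D$.
\end{itemize}
\end{corollary}

The second ties the remaining gap to the Sunflower Conjecture of Erd\H{o}s and Rado \cite{ER}. A \textbf{sunflower} with $n$ petals consists of $n$ distinct sets whose pairwise intersections all coincide. The conjecture asserts that a family of $m$-element sets containing no such sunflower has at most $B^m$ members, where $B$ depends only on $n$.

\begin{corollary}\label{cor-sunflower}
If the Sunflower Conjecture holds for $n$ petals, then the factor $\log\log(16j)$ can be deleted from Theorem \ref{thm-main}.
\end{corollary}

We do not know the correct power of the logarithm in Theorem \ref{thm-main}. Also, since our constants depend on the exponent, the results say nothing about groups of fixed rank and large exponent.

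The constructions repeatedly adjoin one coordinate together with $n-1$ terms, regarding the presence of a term in a subsequence as a bit. This way of extending a sequence is classical. Gao, Geroldinger, Wang and Zeng \cite[Section 3]{GGWZ} recently used it to build logical switches, in their disproof of the formula $\D(C_n^r)=\D^*(C_n^r)$ for $n$ not a prime power. They exploit, as we do, the three cases in which none, all, or all but one of the new terms must be chosen. Restoring a signal through randomly wired layers is an idea from von Neumann's work on reliable computation \cite{vN}. The main new ingredient is Lemma \ref{lem-split}, which doubles a collection of bits without doubling an isolated error. For the upper bounds we study the complements of zero-sum subsequences, as was done for $j\leq 2$ in \cite{WZ} \cite{Zhao}.

\section{Preparatory Lemmas}

We need two known results. The first part of Theorem \ref{thm-dav} is Olson's theorem \cite{Olson}. The second follows from the estimate $\D(C_n^\rho)\leq n(1+(\rho-1)\log n)$ of van Emde Boas and Kruyswijk; see \cite[Theorem 1.1]{AGP}.

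\begin{theirtheorem}\label{thm-dav}
If $G$ is a finite abelian $p$-group, then $\D(G)=\D^*(G)$. If $H$ is an abelian group generated by $\rho\geq 1$ elements and $nH=0$, then $\D(H)\leq n^2\rho$.
\end{theirtheorem}

The next is the refinement by Bell, Chueluecha and Warnke \cite{BCW} of the sunflower bound of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{theirtheorem}\label{thm-sun}
There is an absolute constant $C_0\geq 1$ such that, for $n,m\geq 2$, every family of more than $(C_0n\log m)^m$ distinct $m$-element sets contains a sunflower with $n$ petals.
\end{theirtheorem}

We also use two standard estimates. First, $\sum_{i\leq z}\binom Ni\leq(eN/z)^z$ for real $z$ with $0<z\leq N$. Second, by Hoeffding's inequality, the average of $M$ independent $\{0,1\}$-valued random variables exceeds its mean by $\eta$ or more with probability at most $e^{-2\eta^2M}$, and the same holds for falling short of the mean.

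We begin with the set system behind the upper bounds.

\begin{lemma}\label{lem-blocks}
Let $G$ be a finite abelian group, let $D=\D(G)$, let $j\in[1,D-\exp(G)]$, and let $k\in[0,\delta_G(j)-1]$. Then there are a sequence $S$ over $G$ of length $N=D+k$, with no nontrivial zero-sum subsequence of length at most $D-j$, and a family $\Cc$ of subsets of $[1,N]$, such that
\begin{itemize}
\item[1.] every $B\in\Cc$ satisfies $|B|\leq k+j-1$ and $\sigma(B)=\sigma(S)$, and
\item[2.] every $k$-element subset of $[1,N]$ lies in some $B\in\Cc$.
\end{itemize}
\end{lemma}

\begin{proof}
Such a sequence $S$ exists because $D+k<\s_{\leq D-j}(G)$. Let $\Cc$ consist of the complements of the nonempty zero-sum index sets. These index sets have size at least $D-j+1$, which gives Item 1. After deleting any $k$ terms, the remaining $D$ terms contain a nontrivial zero-sum, which gives Item 2.
\end{proof}

The rest of this section prepares the constructions. A \textbf{circuit} consists of $K$ variables called inputs, followed by finitely many \textbf{gates} in a given order. A gate has a modulus $q\geq 3$, introduces $q-1$ new variables $y_1,\ldots,y_{q-1}$, and \textbf{reads} a linear form $f$ in the earlier variables, with integer coefficients and no constant term. All variables are called \textbf{bits}. A \textbf{state} assigns the value $0$ or $1$ to every bit in such a way that
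\begin{equation}\label{gate}
f+y_1+\ldots+y_{q-1}\equiv 0\pmod q
\end{equation}
holds at every gate. In a given state, a gate is \textbf{full} if all its bits equal $1$. From \eqref{gate} we obtain the following rules.
\begin{itemize}
\item All bits of the gate equal $0$ if and only if $f\equiv 0\pmod q$.
\item If $f=1$, then the gate is full.
\item If $f=2$, then exactly one bit of the gate equals $0$.
\end{itemize}
By the first rule and induction, a state in which all inputs vanish is identically zero.

\begin{lemma}\label{lem-circuit}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $3\leq n_1\mid\ldots\mid n_r=n$. Suppose that a circuit has $K$ inputs and $r$ gates, whose moduli are $n_1,\ldots,n_r$ in some order, and that at most $m$ gates fail to be full in any nonzero state. Then there is a sequence of length $\D^*(G)-1+K$ over $G$ in which every nontrivial zero-sum subsequence omits at most $K+nm$ terms.
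\end{lemma}

\begin{proof}
Match the gates with the cyclic factors of $G$. To a bit $y$, associate the element of $G$ whose coordinate at each gate is the coefficient of $y$ in the congruence \eqref{gate} for that gate. We obtain a sequence of length $K+\sum_{i=1}^r(n_i-1)$ whose zero-sum index sets are exactly the supports of states. A bit equal to $0$ is either an input or belongs to a gate that is not full.
\end{proof}

For the remainder of the section, all gates have a fixed modulus $q\geq 3$. Given bits $b,a,a'$, not necessarily distinct, we \textbf{split $b$ with helpers $a$ and $a'$} by appending two gates. The first reads $a+a'-b$. Letting $y$ be one of its bits, the second reads $a+a'-y$. Two of the $q-1$ bits of the second gate are designated as the \textbf{children} of $b$. This is where we need $q\geq 3$.

\begin{lemma}\label{lem-split}
Suppose that $b$ is split with helpers $a$ and $a'$. The following hold in every state.
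\begin{itemize}
\item[1.] If $b=a=a'=1$, then both gates are full.
\item[2.] If $b=1$ and $a+a'=1$, then both children equal $1$.
\item[3.] If $b=0$ and $a=a'=1$, then at most one child equals $0$.
\end{itemize}
\end{lemma}

\begin{proof}
In Item 1, the first gate reads $1$, so $y=1$ and the second gate reads $1$. In Item 2, the first gate reads $0$, so $y=0$ and the second gate again reads $1$. In Item 3, the second gate reads $2-y$, which is $1$ or $2$.
\end{proof}

A \textbf{list} of bits may contain repetitions, and its entries are counted by position. Repeated splitting produces a long list in which all entries but one record whether either of two given bits equals $1$.

\begin{lemma}\label{lem-or}
Let $v$ and $v'$ be bits of a circuit, possibly equal, and let $L\geq 0$. By appending at most $2^{L+3}$ gates, we can obtain a list of length $2^{L+2}$ with the following property. In every state with $v+v'\geq 1$, at most one entry of the list equals $0$, and at most $6L+1$ of the appended gates fail to be full.
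\end{lemma}

\begin{proof}
Append a gate reading $v+v'$, and form the list consisting of $v$, $v'$ and two bits of this gate. Whether $v+v'$ is $1$ or $2$, at most one entry equals $0$. This settles $L=0$.

Given the list for $L$, split each entry, using the next two entries in cyclic order as helpers, and let the children form the list for $L+1$. If at most one entry of the old list is $0$, then Lemma \ref{lem-split} applies to every splitting. It shows that at most one child is $0$, and that both gates are full in all but at most three of the splittings. The list for $L$ uses $1+2(4+8+\ldots+2^{L+1})<2^{L+3}$ gates in total.
\end{proof}

We next obtain a weaker conclusion for any number of inputs.

\begin{lemma}\label{lem-start}
For every $\epsilon>0$, there is an $A=A(q,\epsilon)$ with the following property. For each $K\geq 1$, there is a circuit with $K$ inputs and at most $AK$ gates, together with a list of length $W$, where $K\leq W\leq AK$, such that at most $\epsilon W$ entries equal $0$ in any nonzero state.
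\end{lemma}

\begin{proof}
Say that a list is $\phi$-good if, in every nonzero state, the proportion of its entries equal to $0$ is at most $\phi$.

Choose $18K$ linear forms in the inputs, with coefficients independent and uniform modulo $q$. For a fixed nonzero input vector in $\{0,1\}^K$, each form is nonzero modulo $q$ with probability at least $2/3$. Thus fewer than half are nonzero with probability at most $e^{-K}$. As $2^Ke^{-K}<1$, there is a choice for which at least half the forms are nonzero at every nonzero input vector. Append one gate reading each form. The list of all bits of these gates has length at least $K$ and is $(1-\frac1{2q})$-good.

Now suppose that we have a $\phi$-good list of length $w$, where $0<\phi<1$. Put $\eta=(\phi^{3/2}-\phi^2)/2$, and choose $\lceil w/\eta^2\rceil$ ordered pairs of positions, independently and uniformly. For a fixed set $Z$ of at most $\phi w$ positions, the proportion of pairs lying in $Z\times Z$ exceeds $\phi^2+\eta$ with probability at most $e^{-2w}$. There are at most $2^w$ such sets, so we can fix the pairs so that this happens for no $Z$. Apply Lemma \ref{lem-or} to each pair, with the least $L\geq 0$ satisfying $2^{-L-2}\leq\eta$, and concatenate the resulting lists. Since $\phi^2+2\eta=\phi^{3/2}$, the new list is $\phi^{3/2}$-good. Its length is at least $w$. Both its length and the number of new gates are at most $w$ times a constant depending only on $\phi$.

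The number of such steps needed to reach an $\epsilon$-good list depends only on $q$ and $\epsilon$, and the lemma follows.
\end{proof}

\section{The Main Proof}

We treat the two directions separately, beginning with the upper bounds.

\begin{proposition}\label{prop-upper}
Let $G$ be a finite abelian group of exponent $n\geq 2$, let $D=\D(G)$, and let $j$ be an integer with $1\leq j\leq D/(100n^4)$.
\begin{itemize}
\item[1.] $\delta_G(j)\leq 2j$.
\item[2.] $\delta_G(j)\leq 1+\dfrac{3j\log(2C_0n\log(3j))}{\log(D/(3j))}$.
\item[3.] If $D$ is sufficiently large in terms of $n$ and $j\leq(\log D)/(300n^2)$, then $\delta_G(j)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
1. Suppose $\delta_G(j)>2j$, and take $S$ and $\Cc$ from Lemma \ref{lem-blocks} with $k=2j$, so that $N\leq 2D$. If $I$ is a $k$-element index set and $I\subseteq B\in\Cc$, then $\sigma(I)=\sigma(S)-\sigma(B\setminus I)$ with $|B\setminus I|<j$. Hence the $k$-term subsequences of $S$ have at most $(2eD/j)^j$ distinct sums.

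Let $R\subseteq[1,N]$ be maximal subject to its subsets having distinct sums, and put $\rho=|R|$. By maximality, every term of $S$ lies in the subgroup $H$ generated by the terms indexed by $R$. No $D-j$ terms of $S$ contain a nontrivial zero-sum, so Theorem \ref{thm-dav} gives $D-j<\D(H)\leq n^2\rho$. Thus $\rho\geq D/(2n^2)\geq 2j$. Counting the sums of $k$-element subsets of $R$, we obtain
$$\left(\frac{D}{4n^2j}\right)^{2j}\leq\binom{\rho}{2j}\leq\left(\frac{2eD}{j}\right)^j.$$
This gives $D/j\leq 32en^4<100n^4$, a contradiction.

\smallskip

2. Take $S$ and $\Cc$ from Lemma \ref{lem-blocks} with $k=\delta_G(j)-1$. By Item 1, the members of $\Cc$ have size at most $m=3j$. Since they cover all $k$-element sets,
\begin{equation}\label{many}
|\Cc|\geq\binom Nk\Big/\binom mk\geq\left(\frac{D}{3j}\right)^k.
\end{equation}
Suppose that $B_1,\ldots,B_n\in\Cc$ have equal size and form a sunflower, with common intersection $Y$. The sets $B_i\setminus Y$ are nonempty and pairwise disjoint, and each has sum $\sigma(S)-\sigma(Y)$. As $nG=0$, their union is a nontrivial zero-sum of length at most $nm\leq D-j$, which is impossible. Applying Theorem \ref{thm-sun} to the members of each size from $2$ to $m$, and noting that there are at most $n-1$ members of size $1$, we find
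\begin{equation}\label{few}
|\Cc|\leq(m+1)(C_0n\log m)^m\leq(2C_0n\log m)^m.
\end{equation}
Comparing \eqref{many} with \eqref{few} proves Item 2.

\smallskip

3. Suppose $\delta_G(j)\geq 2$, and take $S$ and $\Cc$ from Lemma \ref{lem-blocks} with $k=1$. For each $x\in[1,N]$, choose $B_x\in\Cc$ containing $x$. Then $|B_x|\leq j$. Letting $d(y)$ be the number of $x$ with $y\in B_x$, we have $\sum_y d(y)\leq jN$.

For $0<\theta<1$, let $X$ be a random subset of $[1,N]$ containing each index independently with probability $\theta$. Let $Y$ be the set of indices that lie in $B_x$ for at least two different $x\in X$. Then
$$\theta^{-1}\,\E|Y|\leq\sum_{y=1}^N\min\{\theta^{-1},\ \theta d(y)^2\}.$$
As $\theta$ ranges over the powers of $2$, the summand for a fixed $y$ has total at most $4d(y)$. Let $L$ be the number of powers of $2$ between $N^{-2/3}$ and $N^{-1/3}$. For large $N$, we have $L\geq\frac13\log N\geq 100n^2j$. Therefore one of these values of $\theta$ satisfies
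$$\E|Y|\leq\frac{4j\theta N}{L}\leq\frac{\theta N}{25n^2}.$$
Since $\theta N\geq N^{1/3}$ is large, the inequalities of Markov and Chebyshev provide an outcome with
$$\tfrac12\theta N\leq|X|\leq 2\theta N\quad\mbox{ and }\quad|Y|\leq\frac{\theta N}{12n^2}.$$
For this outcome, $|X\setminus Y|\geq\frac13\theta N\geq n^2(|Y|+1)$.

The sets $B_x\setminus Y$, for $x\in X\setminus Y$, are pairwise disjoint, and they are nonempty because $x\in B_x\setminus Y$. Their sums lie in the subgroup generated by $\sigma(S)$ and the $|Y|$ terms indexed by $Y$. By Theorem \ref{thm-dav}, some nonempty union of these sets is zero-sum. Its length is at most $j|X|\leq 2jN^{2/3}\leq D-j$, a contradiction.
\end{proof}

We turn to the constructions. The list from Lemma \ref{lem-start} will be doubled until its length is comparable with the rank. Zeros of the list can multiply only where two of them meet in a splitting. Any single choice of helpers allows many such meetings, so we keep a weighted count of the sets of zeros that can occur. This count shows that meetings cannot be frequent at many consecutive levels.

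\begin{proposition}\label{prop-lower}
For each $n\geq 3$, there are constants $c_1,C_1>0$ with the following property. Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $3\leq n_1\mid\ldots\mid n_r=n$, let $D^*=\D^*(G)$, and let $K$ be an integer with $2\leq K\leq c_1D^*$. Then there is a sequence of length $D^*-1+K$ over $G$ in which every nontrivial zero-sum subsequence omits at most
$$C_1K\log^3(D^*/K)$$
terms. When $K=2$, this bound can be replaced by $C_1\log D^*$.
\end{proposition}

\begin{proof}
Some $q\geq 3$ occurs $r_1\geq r/n$ times among $n_1,\ldots,n_r$. Until the last step, all gates will have modulus $q$. Note that $r\leq D^*\leq nr$.

Let $t_0$ be a large absolute integer constant. Apply Lemma \ref{lem-start} with $\epsilon=2^{-t_0}$, obtaining a circuit with at most $AK$ gates and a list of length $W$, where $K\leq W\leq AK$. Since $q\leq n$, we may take $A$ to depend only on $n$. Put $\omega=2^{-t_0}W$. For $t\geq t_0$, define
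$$W_t=2^t\omega,\qquad x_t=\frac{2^{t/2}}{t^2},\qquad\gamma_t=2e^{7/t^2},$$
and define real numbers $z_t$ by
$$z_{t_0}=4\omega\quad\mbox{ and }\quad z_{t+1}=z_t\left(1+\frac{\log\gamma_t}{\log x_{t+1}}\right).$$
Since $\log\gamma_t/\log x_{t+1}=2/t+O(t^{-2}\log t)$, we have
$$\frac{z_{t+1}}{z_t}\leq\left(\frac{t+1}{t}\right)^2\left(1+O\left(\frac{\log t}{t^2}\right)\right),$$
with an absolute implied constant. The error terms are summable. Hence $t_0$ can be fixed so large that, for all $t\geq t_0$,
\begin{equation}\label{param}
z_t\leq 8\omega(t/t_0)^2\leq\omega t^2,\qquad x_{t+1}\geq x_t\geq t^2,\qquad x_{t_0}^3\geq e\,2^{t_0}.
\end{equation}

We will construct lists of length $W_t$ for $t\geq t_0$, starting with the one already obtained. Given the list $b_1,\ldots,b_{W_t}$ at level $t$, we choose two permutations $\pi$ and $\pi'$ of $[1,W_t]$ and split each $b_i$ with helpers $b_{\pi(i)}$ and $b_{\pi'(i)}$. The children form the list at level $t+1$. The \emph{zero set} of a state at level $t$ is the set of positions in that list whose entry equals $0$.

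\subsection*{Claim A}
The permutations can be chosen so that, for every $t\geq t_0$, there is a family $\Zc_t$ of subsets of $[1,W_t]$ which contains the zero set at level $t$ of every nonzero state and satisfies
\begin{equation}\label{potential}
\sum_{Z\in\Zc_t}x_t^{|Z|}\leq x_t^{z_t}.
\end{equation}
In particular, $|Z|\leq z_t\leq\omega t^2$ for all $Z\in\Zc_t$.

\begin{proof}
Let $\Zc_{t_0}$ consist of all sets of at most $\omega$ positions. By Lemma \ref{lem-start}, it contains the required zero sets. The sum in \eqref{potential} is at most $(e\,2^{t_0}x_{t_0})^\omega$, which is at most $x_{t_0}^{4\omega}$ by \eqref{param}.

Suppose that $\Zc_t$ has been constructed. Choose $\pi$ and $\pi'$ independently and uniformly at random, and write $x=x_{t+1}$. Fix $Z\in\Zc_t$. Call a position $i$ \emph{bad} if at least two of the three conditions
$$i\in Z,\qquad\pi(i)\in Z,\qquad\pi'(i)\in Z$$
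hold. Call a set $Z'$ of positions at level $t+1$ a \emph{successor} of $Z$ if, for each position $i$ that is not bad, $Z'$ contains at most one child of $b_i$ when $i\in Z$, and no child of $b_i$ when $i\notin Z$. By Lemma \ref{lem-split}, if a state has zero set $Z$ at level $t$, then its zero set at level $t+1$ is a successor of $Z$. We therefore let $\Zc_{t+1}$ consist of all successors of members of $\Zc_t$.

Let $\alpha_i$ and $\alpha'_i$ be the indicators of the events $\pi(i)\in Z$ and $\pi'(i)\in Z$. Since $(1+x)^2\leq 1+3x^2$, summing over the successors of $Z$ gives
$$\sum_{Z'}x^{|Z'|}\leq\prod_{i\in Z}\big(1+2x+x^2(\alpha_i+\alpha'_i)\big)\prod_{i\notin Z}\big(1+3x^2\alpha_i\alpha'_i\big).$$
The right side is a multilinear polynomial in the $\alpha_i$ and $\alpha'_i$ with nonnegative coefficients. Put $\theta=|Z|/W_t$. For any set $U$ of positions, the probability that $\pi(U)\subseteq Z$ is at most $\theta^{|U|}$, and likewise for $\pi'$. Expanding the product and using the independence of $\pi$ and $\pi'$, we obtain
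$$\E\sum_{Z'}x^{|Z'|}\leq(1+2x+2x^2\theta)^{|Z|}(1+3x^2\theta^2)^{W_t}\leq\left((1+2x+2x^2\theta)\,e^{3x^2\theta}\right)^{|Z|}.$$
As $|Z|\leq\omega t^2$, we have
$$x^2\theta\leq\frac{2^{t+1}}{(t+1)^4}\cdot\frac{t^2}{2^t}\leq\frac2{t^2}.$$
Together with $x\geq t^2$, this gives $1+2x+2x^2\theta\leq 2x+2\leq 2xe^{1/t^2}$. The expectation above is therefore at most $(\gamma_tx)^{|Z|}$.

Now sum over $Z\in\Zc_t$. Using $\gamma_tx\geq x_t$, the bound $|Z|\leq z_t$, and \eqref{potential}, we find
$$\E\sum_{Z'\in\Zc_{t+1}}x^{|Z'|}\leq\left(\frac{\gamma_tx}{x_t}\right)^{z_t}\sum_{Z\in\Zc_t}x_t^{|Z|}\leq(\gamma_tx)^{z_t}=x^{z_{t+1}}.$$
Thus some choice of $\pi$ and $\pi'$ gives \eqref{potential} at level $t+1$.
\end{proof}

\subsection*{Claim B}
In any nonzero state, at most $6\omega t^2$ of the gates appended between levels $t$ and $t+1$ fail to be full.

\begin{proof}
Each position at level $t$ takes part in at most three splittings, because $\pi$ and $\pi'$ are permutations. By Claim A, at most $3\omega t^2$ splittings involve an entry equal to $0$. In all others, both gates are full by Lemma \ref{lem-split}.1.
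\end{proof}

Choose $c_1\leq 1/3$ so small that $K\leq c_1D^*$ implies $3AK\leq r_1$. Since $W_{t_0}\leq AK$, there is a largest $T\geq t_0$ with $3W_T\leq r_1$. We stop the construction at level $T$. It has then used at most $AK+2W_T\leq r_1$ gates, all of modulus $q$, and $W_T>r_1/6\geq r/(6n)$.

For each cyclic factor of $G$ that has not been used, append a gate of that modulus reading a single entry of the list at level $T$. Distribute these gates evenly, so that each position is read by at most $6n$ of them. Such a gate is full whenever the entry it reads equals $1$. By Claims A and B, the number of gates that fail to be full in a nonzero state is at most
$$AK+\sum_{t=t_0}^{T-1}6\omega t^2+6n\omega T^2\leq AK+12n\omega T^3.$$
Here $\omega\leq AK$. Moreover, $2^T=W_T/\omega\leq 2^{t_0}D^*/K$ and $D^*/K\geq 3$, so $T$ is at most an absolute constant times $\log(D^*/K)$. The first assertion now follows from Lemma \ref{lem-circuit}.

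Finally, let $K=2$. Decreasing $c_1$ if necessary, we have $r_1\geq 8$. Apply Lemma \ref{lem-or} directly to the two inputs, with $L$ maximal subject to $2^{L+3}\leq r_1$. The resulting list has length $2^{L+2}>r/(4n)$. Attach the unused cyclic factors to this list as above, with at most $4n$ gates reading each position. In a nonzero state, at most $6L+1+4n$ gates fail to be full. Since $L\leq\log_2D^*$, Lemma \ref{lem-circuit} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The upper bounds follow from Items 1 and 2 of Proposition \ref{prop-upper}, since $\log(D/(3j))\geq\frac12\log(D/j)$ and $\log\log(16j)\geq 1$.

For the lower bound, note that $n_1\geq 3$ and that $D=\D^*(G)$ by Theorem \ref{thm-dav}. Put $\Lambda=\log(D/j)>1$ and $K=\lfloor 2cj/\Lambda^3\rfloor$, where $c>0$ is small in terms of $n$. If $K\leq 1$, then $cj/\Lambda^3<1\leq\delta_G(j)$, as required. Otherwise, $2\leq K\leq c_1D$ and $K\geq cj/\Lambda^3$, whence
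$$\log(D/K)\leq\Lambda+3\log\Lambda+\log(1/c)\leq\big(4+\log(1/c)\big)\Lambda.$$
For sufficiently small $c$, it follows that
$$C_1K\log^3(D/K)\leq 2C_1c\big(4+\log(1/c)\big)^3j\leq j.$$
Proposition \ref{prop-lower} now provides a sequence of length $D-1+K$ whose nontrivial zero-sum subsequences all have length at least $D-1+K-j>D-j$. Therefore $\delta_G(j)\geq K\geq cj/\Lambda^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threshold}]
Item 1 is Proposition \ref{prop-upper}.3. For Item 2, Proposition \ref{prop-lower} with $K=2$ gives a sequence of length $D+1$ whose nontrivial zero-sum subsequences all have length greater than $D-C_1\log D$.
\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor-plotkin}]
Put $\beta=\min\{1-\lambda,\ 1/(100n^4)\}$ and $j=\lfloor\beta D\rfloor$. Then $\s_{\leq\lfloor\lambda D\rfloor}(G)\geq\s_{\leq D-j}(G)$, and the lower bound in Theorem \ref{thm-main} gives Item 1. Item 1 in turn shows that $\s_{\leq\ell}(G)\sim D$ implies $\ell\sim D$. Conversely, if $\ell\sim D$, then $D\leq\s_{\leq\ell}(G)\leq D+2(D-\ell)$ for all large $D$, again by Theorem \ref{thm-main}.
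\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sunflower}]
The conjecture replaces \eqref{few} by $|\Cc|\leq(2B)^{3j}$, with $B\geq 1$ depending only on $n$. Comparison with \eqref{many} gives $\delta_G(j)\leq 1+3j\log(2B)/\log(D/(3j))$.
\end{proof}

\end{document}
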